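\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}

\begin{document}

\title{The moment conjectures and the Generalized Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moment conjectures predict averages over a family of $L$-functions with an error of about the square root of the size of the family. We show that such a prediction for a low moment can imply the Riemann Hypothesis for $L$-functions outside the family. A fourth moment of primitive Dirichlet $L$-functions gives it for all elliptic curves over $\Q$ with $j\ne0,1728$. First moments of real characters give a zero-free continuation up to the critical line for all hyperelliptic curves. A first moment over elliptic curves gives it for any cusp form on $GL(m)$ that satisfies the Ramanujan bound on average. Only values on the critical line are used, and the coefficients of the main terms need not be known. We also prove a converse in the region of absolute convergence.
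\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Keating and Snaith [15] used random matrices to predict the leading term of every moment of the zeta function. The recipe of Conrey, Farmer, Keating, Rubinstein and Snaith [5] predicts the lower order terms as well, for general families, with an error of roughly the square root of the number of $L$-functions averaged. Conrey, Farmer and Zirnbauer [6] extended the recipe to ratios. Conrey and Snaith [7] then derived from it zero statistics, mollified moments and discrete moments, taking the Riemann Hypothesis as given.

One may ask what the conjectures themselves say about the location of zeros. A formula for a ratio presupposes an answer, since a zero of the denominator is a pole of the quantity averaged. Farmer's conjecture on long mollifiers [9] implies the Riemann Hypothesis, as Bettin and Gonek [2] showed, but there the M\"obius function is part of the statement. A positive moment contains no denominator and no M\"obius function. The usual consequence drawn from positive moments is the Lindel\"of Hypothesis, and for that one needs all of them.

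The closest earlier work that we know comes from an idea of Iwaniec, described by Young in [22, Section 7]. In a family of elliptic curves of positive rank, the Dirichlet coefficients average to a multiple of the M\"obius function. Young shows that a conjecture for such a family, with shifts to the left of the critical line, implies that $\zeta(s)\ne0$ for $\Re s>5/6$. A zero-free half-plane for Dirichlet $L$-functions has since been obtained in [18], and a proof of the Riemann Hypothesis has been announced (see the first footnote of [20]). We use neither. For general $L$-functions of higher degree even a zero-free half-plane is an open problem; see [23].

In this paper we deduce the full Riemann Hypothesis for $L$-functions of higher degree from moment conjectures on the critical line. Each of our families has about $H^2$ members. We find inside the error term of the moment a smoothed sum of the coefficients of $1/L(s)$, where $L(s)$ is a different $L$-function. If the error is $O(H^{\theta+\epsilon})$, it follows that $L(s)$ has no zeros with $\Re s>\theta-1/2$. Any $\theta<3/2$ therefore gives a zero-free half-plane, and the conjectured value $\theta=1$ gives the Riemann Hypothesis.

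In Section 2 we state the weak form of the moment conjectures that we need, and show how to remove main terms without knowing them. This matters because the recipe can miss secondary terms [8]. The next three sections give one example of each symmetry type. In Section 3 we average primitive Dirichlet $L$-functions and reach elliptic curves (Theorem 3.1). In Section 4 we average real characters and reach hyperelliptic curves (Theorem 4.1). There we also show that the corresponding error term on a line $\Re s>3/2$ is equivalent to the Riemann Hypothesis for elliptic curves (Theorem 4.2). In Section 5 we average over elliptic curves and reach automorphic $L$-functions of any degree (Theorem 5.1). Section 6 records the sources of the identities used.

We stress that these theorems are implications. We do not prove any moment conjecture on the critical line, nor any unconditional zero-free region.

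Throughout, $e(x)=e^{2\pi ix}$, $\widetilde G(z)=\int_0^\infty G(y)y^{z-1}\,dy$, and $\tau(\chi)$ is the Gauss sum. All $L$-functions are normalized to have centre $1/2$.

\section{Moment conjectures}

\subsection{The shape of the conjectures}
By a \emph{moment} we mean a function $\M(\alpha;H)$ of $\alpha\in(i\R)^k$ and $H\ge1$ that is continuous in $\alpha$ and is $O((H(1+|\alpha|))^C)$ for some $C$. In the examples it is a sum over a family of a product of $k$ values $L(1/2+\alpha_i)$. Each term of the recipe comes from applying the functional equation to some of these factors, so the shifts enter it through a power of the conductor. We keep only this feature.

\begin{definition}
Let $\theta\ge1$. A moment has an \emph{expansion with exponent $\theta$} if for every $\epsilon>0$ there are $\eta>0$ and finitely many $c_j\in\mathbb C$, $d_j\in\R^k$, integers $l_j\ge0$ and functions $R_j$ such that
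\begin{equation}\label{eq:exp}
\M(\alpha;H)=\sum_jR_j(\alpha)H^{c_j-d_j\cdot\alpha}(\log H)^{l_j}+O(H^{\theta+\epsilon})
\end{equation}
uniformly for $|\alpha|\le H^\eta$, outside a fixed set of $\alpha$ of measure zero. We require that no $d_j$ equals $\mathbf 1=(1,\dots,1)$.
\end{definition}

Nothing is assumed about the $R_j$ except that they do not depend on $H$. The property is preserved by finite linear combinations whose coefficients are bounded continuous functions of $\alpha$. In our examples the recipe produces no term with $d_j=\mathbf 1$. Remark 2.3 describes what happens if such terms are allowed.

\subsection{Removing the main terms}
Let $w$ be a continuous function on $(i\R)^k$ that decays faster than any power. For $x\in(0,\infty)^k$ put
\begin{equation}\label{eq:U}
U(x;H)=\frac1{(2\pi i)^k}\int_{(i\R)^k}\M(\alpha;H)\,w(\alpha)\prod_{i=1}^k(x_iH)^{\alpha_i}\,d\alpha .
\end{equation}
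This selects the part of the $i$th Dirichlet series of length about $x_iH$. In what follows $x$ is fixed and $H\to\infty$. We shall choose $w$ so that the following hold.

\begin{itemize}
\item[(A)] For each $\ell$ in a non-empty open set of linear forms on $\R^k$, there is a $C_\ell$ such that $U(x;H)\ll H^{1+\epsilon}$ whenever $\ell(\log x)>C_\ell$.
\item[(B)] For one value of $x$ we have $U(x;H)=\Sigma(H)+O(H^{1+\epsilon})$, where
\[
\Sigma(H)=\sum_{n\ge1}\beta(n)\sqrt n\,G(n/H),
\]
$G\in C_c^\infty(0,\infty)$, and $\beta(n)$ has polynomial growth.
\end{itemize}

Suppose that \eqref{eq:exp} holds, and fix $u>1$. List the pairs $(c_j,d_j)$ as $j=1,\dots,J$, repeating each one $l_j+1$ times, and define
\[
(\Delta_j\M)(\alpha;H)=u^{\mathbf 1\cdot\alpha}\big(\M(\alpha;uH)-u^{c_j-d_j\cdot\alpha}\M(\alpha;H)\big).
\]
These operators commute, and their product annihilates every main term in \eqref{eq:exp}. Their coefficients are bounded because $\alpha$ is purely imaginary. Hence $\Delta_1\cdots\Delta_J\M\ll H^{\theta+\epsilon}$ for almost all $\alpha$ with $|\alpha|\le H^\eta$.

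Under the transform \eqref{eq:U}, the operator $\Delta_j$ becomes
\begin{equation}\label{eq:nabla}
(\nabla_jU)(x;H)=U(x;uH)-u^{c_j}U(u^{\mathbf 1-d_j}x;H),
\end{equation}
where $u^{d}x$ has coordinates $u^{d_i}x_i$. The range $|\alpha|>H^\eta$ contributes $O(1)$ by the decay of $w$. So for every $x$,
\begin{equation}\label{eq:allnabla}
(\nabla_1\cdots\nabla_JU)(x;H)\ll H^{\theta+\epsilon}.
\end{equation}

We now remove the operators one at a time. Choose $\ell$ in (A) with $\ell(\mathbf 1-d_j)\ne0$ for all $j$, and let $V=\nabla_2\cdots\nabla_JU$. By (A), the bound $V(x;H)\ll H^{\theta+\epsilon}$ holds when $\ell(\log x)$ is large enough. By \eqref{eq:nabla} and \eqref{eq:allnabla}, it holds at $x$ if and only if it holds at $u^{\mathbf 1-d_1}x$. Each such step, taken in the appropriate direction, increases $\ell(\log x)$ by a fixed amount. Therefore the bound holds at every $x$. Repeating this for $\nabla_2,\dots,\nabla_J$ gives $U(x;H)\ll H^{\theta+\epsilon}$ for every $x$.

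By (B) we now have $\Sigma(H)\ll H^{\theta+\epsilon}$. Also $\Sigma$ is continuous and vanishes for small $H$. With $D(s)=\sum\beta(n)n^{-s}$ and $\Re z$ large,
\begin{equation}\label{eq:mellin}
\int_0^\infty\Sigma(H)H^{-z-1}\,dH=\widetilde G(z)D(z-\tfrac12),
\end{equation}
and the left side is holomorphic for $\Re z>\theta+\epsilon$. We have proved

\begin{theorem}
Suppose that $\M$ has an expansion with exponent $\theta$ and that \textup{(A)} and \textup{(B)} hold. Then $\widetilde G(s+\frac12)D(s)$ continues holomorphically to $\Re s>\theta-\frac12$.
\end{theorem}

\begin{remark}
If terms with $d_j=\mathbf 1$ are allowed, their operators are not removed, and they multiply \eqref{eq:mellin} by $\prod(u^z-u^{c_j})$. Since $u$ is arbitrary, poles can then occur only at the points $s=c_j-\frac12$. Allowing such terms with real $c_j$ would therefore leave only real zeros unaccounted for in Theorems 3.1, 4.1 and 5.1.
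\end{remark}

\subsection{Euler products}
Let
\[
L(s)=\prod_pL_p(s),\qquad L_p(s)=\prod_{j=1}^m\Big(1-\frac{\gamma_j(p)}{p^s}\Big)^{-1},\qquad\lambda(p)=\sum_j\gamma_j(p).
\]
Put $\gamma^*_p=\max(1,|\gamma_1(p)|,\dots,|\gamma_m(p)|)$, and assume the Ramanujan bound on average in the form
\begin{equation}\label{eq:ram}
\sum_p(\gamma_p^*)^2p^{-\sigma}<\infty\qquad(\sigma>1).
\end{equation}
Suppose that $\beta$ is multiplicative, is supported on squarefree integers prime to $N$, and satisfies
\begin{equation}\label{eq:beta}
\beta(p)=-\lambda(p)+O(p^{-1/2})\qquad(p\nmid N),
\end{equation}
with a constant independent of $N$. Fix $\sigma_0>1/2$. By \eqref{eq:ram} we have $\gamma_p^*p^{-\sigma_0}\to0$. So for large $p\nmid N$ and $\Re s\ge\sigma_0$,
\[
(1+\beta(p)p^{-s})L_p(s)=1+O\big((\gamma_p^*)^2p^{-2\sigma_0}+p^{-1/2-\sigma_0}\big).
\]
If $N$ is divisible by enough small primes, the product $P(s)$ of these factors over $p\nmid N$ is holomorphic and non-zero for $\Re s>\sigma_0$. Then
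\[
\frac1{L(s)}=\frac{D(s)}{P(s)}\prod_{p\mid N}L_p(s)^{-1}.
\]
Finally, for any $z$ and any open interval $I\subset(0,\infty)$ there is a $G\in C_c^\infty(I)$ with $\widetilde G(z)\neq0$. Thus Theorem 2.2 gives

\begin{corollary}
Assume \eqref{eq:ram}. Suppose that for every multiple $N$ of some fixed integer there are a function $\beta$ as above and an open interval $I$ with this property: for each $G\in C_c^\infty(I)$, conditions \textup{(A)} and \textup{(B)} hold for some $w$ and some moment having an expansion with exponent $\theta$. Then $1/L(s)$ continues holomorphically to $\Re s>\theta-\frac12$.
\end{corollary}

\section{A unitary example}

\subsection{The family}
Let $(\nu_1,\nu_2,\nu_3,\nu_4)=(1,-2,-3,4)$. For squarefree $q$ let $X(q)$ be the set of characters $\chi$ modulo $q$ for which all four powers $\chi^{\nu_i}$ are primitive. Take a multiple $N$ of $6$, a positive integer $r$ prime to $N$, a parity $\kappa\in\{0,1\}$ and $G\in C_c^\infty(1,2)$. We consider
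\begin{equation}\label{eq:Munit}
\M_{r,\kappa}(\alpha;H)=\sum_{q\equiv r\ (N)}\mu^2(q)G\Big(\frac qH\Big)\sum_{\substack{\chi\in X(q)\\ \chi(-1)=(-1)^\kappa}}\prod_{i=1}^4L(\tfrac12+\alpha_i,\chi^{\nu_i}).
\end{equation}
Let $\mathcal D_{r,\kappa}$ be the same sum with the product of $L$-values replaced by its diagonal,
\begin{equation}\label{eq:diag}
\sum_{\substack{m_1m_4^4=m_2^2m_3^3\\ (m_1m_2m_3m_4,\,q)=1}}\prod_{i=1}^4m_i^{-1/2-\alpha_i}.
\end{equation}
The other terms of the recipe carry root numbers that oscillate, and are discarded. This applies in particular to the term with $d_j=\mathbf 1$, in which all four functional equations are used. So the recipe predicts that $\M_{r,\kappa}-\mathcal D_{r,\kappa}\ll H^{1+\epsilon}$. To allow for secondary terms, we assume only that this difference has an expansion with exponent $\theta$.

We first separate a pure power of $H$ from $\mathcal D_{r,\kappa}$. At most six characters modulo $p$ lie outside $X(p)$. So the number of $\chi\in X(q)$ of given parity is $\frac12|X(q)|+O(q^\epsilon)$. With $m=m_1m_2m_3m_4$, write
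\[
\mu^2(q)\,1_{(q,m)=1}\,\frac{|X(q)|}q=\sum_{d\mid q}h(d).
\]
Then $h(p)\ll1/p$ for $p\nmid m$, while $h(p)$ and $h(p^2)$ are always bounded and $h(p^j)=0$ for $j\ge3$. Hence $\sum|h(d)|d^{-1/2-\epsilon}\ll m^\epsilon$. For $d$ prime to $N$,
\[
\sum_{q\equiv r\ (N),\ d\mid q}qG(q/H)=\frac{\widetilde G(2)H^2}{Nd}+O\big(\min(H,H^2/d)\big).
\]
The weighted number of pairs $(q,\chi)$ with $(q,m)=1$ is therefore $c_mH^2+O(m^\epsilon H^{3/2+\epsilon})$, with $c_m\ll m^\epsilon$.

In \eqref{eq:diag} every prime factor of $m$ divides $m$ at least three times. So the sum converges absolutely for $\Re\alpha_i\ge-1/8$, even with an extra factor $m^\epsilon$. Thus
\begin{equation}\label{eq:E}
\mathcal D_{r,\kappa}(\alpha;H)=R(\alpha)H^2+\mathcal E_{r,\kappa}(\alpha;H),
\end{equation}
where $\mathcal E_{r,\kappa}$ is holomorphic and $O(H^{3/2+\epsilon})$ for $\Re\alpha_i\ge-1/8$. By our assumption, $\M_{r,\kappa}-\mathcal E_{r,\kappa}$ has an expansion with exponent $\theta$.

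\subsection{Isolating the root numbers}
Let $E$ be the elliptic curve $y^2=x^3+Ax+B$, where $A$ and $B$ are non-zero integers. Let $N$ be a multiple of $12AB(4A^3+27B^2)$, and put
\[
t=16B^2/A^3,\qquad(n_1,n_2,n_3,n_4)=(16B^2,1,|A|,1),
\]
so that $|t|=\prod n_i^{\nu_i}$. For a primitive character $\psi$ modulo $q$ of parity $\kappa$, the functional equation reads
\[
L(\tfrac12+\alpha,\psi)=\tau(\psi)q^{-1/2-\alpha}g_\kappa(\alpha)L(\tfrac12-\alpha,\overline\psi),\qquad
g_\kappa(\alpha)=\frac{\pi^\alpha\,\Gamma(\frac14+\frac{\kappa-\alpha}2)}{i^\kappa\,\Gamma(\frac14+\frac{\kappa+\alpha}2)}.
\]
The function $1/g_\kappa$ has modulus $1$ on the imaginary axis. It is holomorphic, with polynomial growth, for $-1/8\le\Re\alpha\le0$. Let $\kappa_i\in\{0,1\}$ be the parity of $\nu_i\kappa$. Then
\[
\M=\sum_{r\ (N)}{}^{\!*}\ \sum_{\kappa}\leg Br(\operatorname{sgn}t)^\kappa\,(\M_{r,\kappa}-\mathcal E_{r,\kappa})\prod_{i=1}^4g_{\kappa_i}(\alpha_i)^{-1},
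\]
summed over reduced residues $r$, has an expansion with exponent $\theta$.

Take $\delta=1/(5\max n_i)$ and $G\in C_c^\infty(1,1+\delta)$. Let $V$ be smooth, supported in $(1-2\delta,1+\delta)$ and equal to $1$ on $[1-\delta,1]$. In \eqref{eq:U} we use $w(\alpha)=\prod\sqrt{n_i}\,\widetilde V(-\alpha_i)$.

For the terms $\mathcal E_{r,\kappa}$ we move the four contours to $\Re\alpha_i=-1/8$. This gains a factor $H^{-1/2}$, so these terms contribute $O(H^{1+\epsilon})$. In the other terms we apply the functional equation and Mellin inversion. Up to $O(H^{1+\epsilon})$, this shows that $U(x;H)$ equals
\[
\sum_{(q,N)=1}\mu^2(q)\leg BqG\Big(\frac qH\Big)\sum_{\chi\in X(q)}\chi(\operatorname{sgn}t)\prod_{i=1}^4\bigg(\frac{\tau(\chi^{\nu_i})}{\sqrt q}\sum_{n\ge1}\overline\chi^{\nu_i}(n)\sqrt{\frac{n_i}n}\,V\Big(\frac{nx_iH}q\Big)\bigg).
\]
This expression vanishes if some $x_i>2$. So (A) holds for all $\ell$ with positive coefficients. At $x_i=1/n_i$ only $n=n_i$ survives in the $i$th inner sum, and there $V=1$. So (B) holds, with $\beta$ supported on squarefree $q$ prime to $N$ and
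\begin{equation}\label{eq:K}
\beta(q)=\leg Bq\frac{K(q)}{\sqrt q},\qquad K(q)=\frac1{q^2}\sum_{\chi\in X(q)}\overline\chi(t)\prod_{i=1}^4\tau(\chi^{\nu_i}).
\end{equation}

\subsection{The sum over characters}
For characters to coprime moduli $q_1,q_2$ we have $\tau(\chi_1\chi_2)=\chi_1(q_2)\chi_2(q_1)\tau(\chi_1)\tau(\chi_2)$. Since $\sum\nu_i=0$, the cross factors cancel in \eqref{eq:K}, and $K$ is multiplicative.

Let $p\nmid N$, and let $\phi$ be the Legendre symbol modulo $p$. For $\chi\in X(p)$ we have $\tau(\chi^2)\tau(\chi^{-2})=p$. The Hasse--Davenport product formula gives $\tau(\chi^2)\tau(\chi^2\phi)=\overline\chi(16)\tau(\chi^4)\tau(\phi)$. Hence
\[
K(p)=\frac1{p\,\tau(\phi)}\sum_{\chi\in X(p)}\overline\chi(B^2/A^3)\,\tau(\chi)\tau(\chi^{-3})\tau(\chi^2\phi).
\]
Extending the sum to all $\chi$ modulo $p$ changes $K(p)$ by $O(1)$. By orthogonality the extended sum is
\[
(p-1)\sum_{\substack{y_1,y_2,y_3\in\mathbb F_p^*\\ y_1y_3^2/y_2^3=B^2/A^3}}\phi(y_3)\,e\Big(\frac{y_1+y_2+y_3}p\Big).
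\]
The solutions are parametrized bijectively by $(y_1,y_2,y_3)=(zx^3,Azx,Bz)$ with $x,z\in\mathbb F_p^*$. Summing over $z$ leaves
\[
(p-1)\phi(B)\tau(\phi)\sum_{x\ne0}\phi(x^3+Ax+B).
\]
The sum over all $x$ is $-\sqrt p\,\lambda_E(p)$, and $|\lambda_E(p)|\le2$. Therefore $\beta(p)=-\lambda_E(p)+O(p^{-1/2})$, which is \eqref{eq:beta}.

By modularity [3], $L(s,E)$ is entire and has a functional equation. Corollary 2.4 now gives

\begin{theorem}
Suppose that $\M_{r,\kappa}-\mathcal D_{r,\kappa}$ has an expansion with exponent $\theta$ for every choice of $N,r,\kappa$ and $G$ in \eqref{eq:Munit}. Then $L(s,E)\ne0$ for $\Re s>\theta-\frac12$, for every elliptic curve $E/\Q$ with $j(E)\ne0,1728$. If $\theta=1$, the Riemann Hypothesis holds for all these curves.
\end{theorem}

The two excluded values of $j$ are covered by the next example.

\section{A symplectic example}

\subsection{Families indexed by a lattice}
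The following calculation will also be used in Section 5. Let $N$ be even. Suppose that $\lambda(n;v)$ is defined for $(n,N)=1$ and $v\in\Z^2$, and depends only on $v$ modulo the product $r(n)$ of the primes dividing $n$. For $v$ in a set $\mathcal V\subset\Z^2$ let
\[
L(s,v)=\sum_{(n,N)=1}\lambda(n;v)n^{-s}.
\]
We assume that these series converge absolutely in a fixed half-plane. We also assume that they continue to $\Re s\ge\frac12$, with at most a simple pole at a fixed point $s_1$ on the line $\Re s=1$, and that $(s-s_1)L(s,v)$ has polynomial growth in $s$ and $v$. For a Schwartz function $\Phi$ on $\R^2$, the first moment is
\begin{equation}\label{eq:first}
\M(\alpha;H)=\sum_{v\in\mathcal V}\Phi(v/H)L(\tfrac12+\alpha,v).
\end{equation}

We choose the weights so that Poisson summation leaves a single pair of frequencies. Let $\xi_0\in\Z^2$ be primitive, let $\delta=1/(10|\xi_0|^2)$, and let $G\in C_c^\infty(1-\delta,1+\delta)$. There is a smooth function $\Psi$, supported within $1/(4|\xi_0|)$ of $\xi_0$, with $\Psi(\xi_0/y)=y^2G(y)$ for all $y>0$. Given constants $c_\pm$, define $\Phi$ by
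\[
\widehat\Phi(\xi)=\int_{\R^2}\Phi(v)e(-\xi\cdot v)\,dv=c_+\Psi(\xi)+c_-\Psi(-\xi).
\]
Let $W$ be smooth, supported in $(1-2\delta,1+2\delta)$ and equal to $1$ on $[1-\delta,1+\delta]$. By adjusting it on $(1+\delta,1+2\delta)$ we arrange that $\widetilde W(s_1-\frac12)=0$. With $w=\widetilde W$, moving the contour in \eqref{eq:U} to the right gives
\begin{equation}\label{eq:Ulattice}
U(x;H)=\sum_{(n,N)=1}\frac1{\sqrt n}W\Big(\frac n{xH}\Big)\sum_{v\in\mathcal V}\Phi(v/H)\lambda(n;v).
\end{equation}
Let $U^*$ be the same expression with $\mathcal V$ replaced by $\Z^2$. Writing $r=r(n)$, we have
\[
\sum_{v\in\Z^2}\Phi\Big(\frac vH\Big)\lambda(n;v)=\frac{H^2}{r^2}\sum_{\xi\in\Z^2}\widehat\Phi\Big(\frac{H\xi}r\Big)\widehat\lambda(n;\xi),\qquad
\widehat\lambda(n;\xi)=\sum_{v\ (r)}\lambda(n;v)e\Big(\frac{\xi\cdot v}r\Big).
\]

Suppose that $x\le1$, so that $r\le n\le\frac65xH\le\frac65H$. If $\Psi(H\xi/r)\ne0$, then
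\[
|\det(\xi,\xi_0)|\le\frac r{4H}<1,\qquad|\xi|\le\tfrac32|\xi_0|,\qquad\xi\cdot\xi_0>0.
\]
These force $\xi=\xi_0$. So only $\xi=\pm\xi_0$ contribute, with weights $c_\pm G(r/H)$. Those weights vanish unless $r>\frac9{10}H$. This is impossible for $x\le\frac12$, and for $x=1$ it forces $n=r$. Thus $U^*(x;H)=0$ for $x\le\frac12$, and $U^*(1;H)=\Sigma(H)$, where
\begin{equation}\label{eq:betalattice}
\beta(n)=\frac{\mu^2(n)}n\big(c_+\widehat\lambda(n;\xi_0)+c_-\widehat\lambda(n;-\xi_0)\big)\qquad((n,N)=1).
\end{equation}
Hence (A) and (B) hold, provided that $U-U^*\ll H^{1+\epsilon}$ for each $x$.

For odd squarefree $n$, the Gauss sum of the Jacobi symbol modulo $n$ is $\varepsilon_n\sqrt n$, where $\varepsilon_n=1$ or $i$ according as $n\equiv1$ or $3\pmod 4$.

\subsection{Real characters and hyperelliptic curves}
Let $f\in\Z[x]$ have degree at least $3$ and no repeated root, and let $C$ be the smooth projective curve with equation $y^2=f(x)$. Let $d$ be the least odd integer with $d\ge\deg f$, and put $F(a,b)=b^df(a/b)$. We take $\mathcal V=\Z^2$ and
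\begin{equation}\label{eq:Lreal}
L(s,v)=\sum_{(n,N)=1}\leg{F(v)}nn^{-s}.
\end{equation}
This is the $L$-function of a real, not necessarily primitive, Dirichlet character. It equals $1$ when $F(v)=0$. For the first moment the recipe gives two terms, of the form $R_1(\alpha)H^2$ and $R_2(\alpha)H^{2-d\alpha}$. So it predicts an expansion with exponent $1$.

Put $S_p=\sum_{x\ (p)}\big(\frac{f(x)}p\big)$. Since $d$ is odd,
\[
\sum_{a\ (p)}\leg{F(a,b)}p=\leg bpS_p
\]
for every $b$, both sides being zero when $p\mid b$. With $\xi_0=(0,1)$ and $n$ squarefree, it follows that
\[
\widehat\lambda(n;\pm\xi_0)=\leg{\pm1}n\varepsilon_n\sqrt n\prod_{p\mid n}S_p.
\]
The choice $c_\pm=(1\mp i)/2$ turns \eqref{eq:betalattice} into
\[
\beta(n)=\mu^2(n)\prod_{p\mid n}\frac{S_p}{\sqrt p}.
\]
For all but finitely many $p$, the curve $C$ has $p+1-\sqrt p\,\lambda_C(p)$ points modulo $p$. Of these, $p+S_p$ are affine and at most two lie at infinity. This gives \eqref{eq:beta}. Condition \eqref{eq:ram} follows from Weil's theorem that $|\gamma_j(p)|=1$ at good primes. Here $U=U^*$, so Corollary 2.4 gives

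\begin{theorem}
Suppose that the first moment \eqref{eq:first} of the functions \eqref{eq:Lreal} has an expansion with exponent $\theta$ for every even $N$ and every Schwartz function $\Phi$. Then $1/L(s,C)$ continues holomorphically to $\Re s>\theta-\frac12$. If $\theta=1$, then $L(s,C)$ has a meromorphic continuation without zeros to $\Re s>\frac12$. For cubic $f$ this is the Riemann Hypothesis for the elliptic curve $C$.
\end{theorem}

The curve is not assumed to be modular. The continuation is part of the conclusion.

\subsection{A converse}
For cubic $f$ the argument can be reversed in the region of absolute convergence. Fix $\sigma>3/2$, let $\Re s=\sigma$, and assume the Riemann Hypothesis for all elliptic curves over $\Q$. Multiplying out the Euler product gives
\[
L(s,v)=\sum_{(rm,N)=1}\frac{\mu^2(rm)\rho(rm)}{r^sm^{2s}}\leg{F(v)}r\leg{F(v)}m^2,\qquad\rho(n)=\prod_{p\mid n}(1-p^{-2s})^{-1}.
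\]
We restrict to $r,m\le Y$, obtain bounds uniform in $Y$, and let $Y\to\infty$ at the end.

Apply Poisson summation in $v$ modulo $rm$. The zero frequency gives the main term of the theorem below. For $\xi\ne0$ define $T_\xi$ multiplicatively by
\[
T_\xi(p)=\frac1{\sqrt p}\sum_{v\in\mathbb P^1(\mathbb F_p)}\leg{F(v)(\xi\cdot v)}p.
\]
We sum along each line through the origin and use the Chinese Remainder Theorem. This gives
\[
\frac1{(rm)^2}\sum_{v\ (rm)}\leg{F(v)}r\leg{F(v)}m^2e\Big(\frac{\xi\cdot v}{rm}\Big)=\frac{\varepsilon_r}r\leg mrT_\xi(r)\,\omega_m(\xi).
\]
Here $|\omega_m(\xi)|\le1$. It does not depend on $r$, because $\big(\frac{F(v)}m\big)^2$ is unchanged when $v$ is multiplied by a unit modulo $m$.

We claim that
\begin{equation}\label{eq:partial}
\sum_{\substack{r\le y\\ (r,mN)=1}}\mu^2(r)\rho(r)\varepsilon_r\leg mrT_\xi(r)\ll y^{1/2}(ym|\xi|)^\epsilon .
\end{equation}
If the linear form $\xi\cdot v$ divides $F$ over $\Q$, then $T_\xi(p)\ll_fp^{-1/2}$, and \eqref{eq:partial} is immediate.

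Otherwise let $E_\xi$ be the Jacobian of $y^2=F(v)(\xi\cdot v)$. Then $T_\xi(p)=-\lambda_{E_\xi}(p)$, except at the primes dividing a non-zero integer of size polynomial in $|\xi|$. Moreover $T_\xi(p)\ll_f1$ for all $p$. Indeed, if $p$ does not divide the discriminant of $F$, the quartic either vanishes identically modulo $p$ or has a simple root, so Weil's bound applies.

Now $\varepsilon_r$ is a linear combination of $1$ and $\big(\frac{-1}r\big)$. The Dirichlet series of the summand in \eqref{eq:partial}, in a variable $z$, is therefore a combination of two functions $P(z)/L(z,E')$. Here $E'$ is the twist of $E_\xi$ by $\pm m$, and $P$ is an Euler product that is holomorphic and $O((m|\xi|)^\epsilon)$ for $\Re z\ge\frac12+\epsilon$. In that half-plane the Riemann Hypothesis gives $1/L(z,E')\ll(m|\xi||z|)^\epsilon$; see [13, Theorem 5.19]. Perron's formula then proves \eqref{eq:partial}.

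Put $Z=H|\xi|/m$. The function $g(y)=y^{-s-1}\widehat\Phi(H\xi/(ym))$ satisfies
\[
|g(y)|+y|g'(y)|\ll|s|\,y^{-\sigma-1}(1+Z/y)^{-\sigma-2}.
\]
By \eqref{eq:partial} and partial summation, the sum over $r$ is $O(|s|(m|\xi|)^\epsilon Z^{-\sigma-1/2+\epsilon})$. So the non-zero frequencies contribute
\[
\ll|s|H^{3/2-\sigma+\epsilon}\sum_{m\ge1}m^{1/2-\sigma}\sum_{\xi\ne0}|\xi|^{-\sigma-1/2+2\epsilon},
\]
and both series converge for small $\epsilon$. This proves \eqref{eq:crit} below.

Conversely, assume \eqref{eq:crit}. The function $\Phi$ of Section 4.1 has $\widehat\Phi(0)=0$. Evaluating \eqref{eq:Ulattice} by an integral along $\Re\alpha=\sigma-\frac12$ therefore gives $\Sigma(H)=U(1;H)\ll H^{1+\epsilon}$. By \eqref{eq:mellin} and Section 2.3, the Riemann Hypothesis holds for $y^2=f(x)$. Every elliptic curve over $\Q$ has an equation of this form. Thus we have

\begin{theorem}
Fix $\sigma>3/2$. The Riemann Hypothesis holds for all elliptic curves over $\Q$ if and only if the functions \eqref{eq:Lreal} satisfy
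\begin{equation}\label{eq:crit}
\sum_{v\in\Z^2}\Phi(v/H)L(s,v)=H^2\widehat\Phi(0)\sum_{(n,N)=1}\frac{\mathrm{av}(n)}{n^s}+O\big(|s|H^{3/2-\sigma+\epsilon}\big)
\end{equation}
on the line $\Re s=\sigma$, for every cubic $f$ without repeated roots, every even $N$, every Schwartz function $\Phi$ and every $\epsilon>0$. Here $\mathrm{av}(n)$ is the mean of $\big(\frac{F(v)}n\big)$ over $v$ modulo $n$.
\end{theorem}

\section{An orthogonal example}

We now exchange the roles of curves and characters. Consider the curves
\[
E_v:\ y^2=x(x-a)(x-b),\qquad v=(a,b)\in\mathcal V=\{v\in\Z^2:ab(a-b)\ne0\}.
\]
For odd $p$ and any $v\in\Z^2$ put
\[
\lambda_v(p)=-\frac1{\sqrt p}\sum_{x\ (p)}\leg{x(x-a)(x-b)}p,\qquad\psi_v(p)=\leg{ab(a-b)}p^2 .
\]
Let $\pi$ be a unitary cuspidal automorphic representation of $GL(m)$ over $\Q$, with Satake parameters $\gamma_j(p)$ and coefficients $\lambda_\pi(n)$. Let $N$ be divisible by $30$ and by the conductor of $\pi$, and define
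\begin{equation}\label{eq:RS}
L(s,v)=\prod_{p\nmid N}\prod_{j=1}^m\Big(1-\frac{\lambda_v(p)\gamma_j(p)}{p^s}+\frac{\psi_v(p)\gamma_j(p)^2}{p^{2s}}\Big)^{-1}.
\end{equation}
For trivial $\pi$ this is the orthogonal family of the curves $E_v$ themselves. In general it is the Rankin--Selberg function $L(s,E_v\times\pi)$, without its factors at $p\mid N$ and at the primes where the equation of $E_v$ is not minimal.

The assumptions of Section 4.1 follow from modularity [3] and Rankin--Selberg theory [11, 14, 17]; see also [13, Chapter 5]. These give the continuation and a bound polynomial in $s$ and the conductor. A pole in $\Re s\ge\frac12$ occurs only if $\pi$ is the representation attached to $E_v$ twisted by $|\det|^{it_0}$. The pole is then simple and lies at $1-it_0$, and $t_0$ is determined by the central character of $\pi$.

The recipe predicts a first moment $R_1(\alpha)H^2+R_2(\alpha)H^{2-3m\alpha}$, where the second term is absent if the root numbers oscillate. This is again an expansion with exponent $1$.

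If $v\notin\mathcal V$, then $\psi_v(p)=0$ and $|\lambda_v(p)|\le p^{-1/2}$ for all odd $p$. Hence $|\lambda(n;v)|\le n^{-1/2}|\lambda_\pi(n)|$. These $v$ lie on three lines, and $L(s,\pi)$ converges absolutely for $\Re s>1$, so
\[
U(x;H)-U^*(x;H)\ll H\sum_{n\le2xH}\frac{|\lambda_\pi(n)|}n\ll H^{1+\epsilon}.
\]

For squarefree $n$ prime to $N$ we have
\[
\lambda(n;v)=\frac{\mu(n)\lambda_\pi(n)}{\sqrt n}\sum_{x\ (n)}\leg{x(x-a)(x-b)}n .
\]
To find its Fourier transform at $\xi=(h,k)$ we use
\[
\sum_{a\ (n)}\leg{x-a}ne\Big(\frac{ha}n\Big)=\leg{-h}n\varepsilon_n\sqrt n\,e\Big(\frac{hx}n\Big)
\]
and the same formula in $b$. The sum over $x$ is then a third Gauss sum, and
\begin{equation}\label{eq:frey}
\widehat\lambda(n;\xi)=\mu(n)\lambda_\pi(n)\,n\,\varepsilon_n^3\leg{hk(h+k)}n .
\end{equation}
We take $\xi_0=(9,16)$, for which $hk(h+k)=60^2$, and $c_\pm=(1\pm i)/2$. Then \eqref{eq:betalattice} becomes
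\[
\beta(n)=\mu(n)\lambda_\pi(n),
\]
and Corollary 2.4 gives

\begin{theorem}
Let $\pi$ satisfy \eqref{eq:ram}. Suppose that the first moment \eqref{eq:first} of the functions \eqref{eq:RS} has an expansion with exponent $\theta$ for every $N$ as above and every Schwartz function $\Phi$. Then $L(s,\pi)\neq0$ for $\Re s>\theta-\frac12$. If $\theta=1$, the Riemann Hypothesis holds for $L(s,\pi)$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:ram} holds whenever $\pi$ satisfies the Ramanujan conjecture. It is known unconditionally for $m\le4$; see Brumley \textup{[4]}. So the theorem applies to all holomorphic and Maass newforms, including the form $\Delta$ used in \textup{[7]}.
\end{remark}

\section{Further connections with the literature}

\subsection{Families of positive rank}
In Iwaniec's approach [22] the M\"obius function is the mean value of the coefficients. It therefore appears in the main term of the moment, through a reciprocal zeta function near the line $\Re s=1$. To reach the zeros from there one has to move the shifts to the left. In Sections 4 and 5 we use a non-zero Fourier coefficient in place of the mean value. It belongs to the error term, and the square root of the size of the family corresponds exactly to the critical line.

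\subsection{The complete sums}
The finite identities above are of familiar types, and we claim no novelty for them. Expressions for $\lambda_E(p)$ as a sum of products of Gauss sums belong to the theory of finite hypergeometric functions; see Lennon [16] and Beukers, Cohen and Mellit [1]. Averages of products of values $L(\frac12,\chi^{\nu})$ were introduced by Fouvry, Kowalski and Michel [10]. Poisson summation over the coefficients of a Weierstrass equation, as in \eqref{eq:frey}, is central to Young's work [21]. There the Riemann Hypothesis is assumed in order to estimate a moment.

Reciprocals of Hasse--Weil $L$-functions also arise from Poisson summation in the circle method, as in Hooley [12] and in Wang's application of the ratios conjectures [19]. The idea of using Poisson summation to exchange the M\"obius function for the coefficients of a more tractable series underlies [18], and it guided our choice of examples.

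\section{Conclusion}

In the three families considered here, the square-root error term of the moment conjectures is at least as strong as the Riemann Hypothesis for a large class of $L$-functions. Even an error $O(H^{3/2-\eta})$ in the fourth moment \eqref{eq:Munit} would give a zero-free half-plane for elliptic curves. We have not been able to prove such an error term in any of the three cases.

There are two other limitations. The families of Sections 4 and 5 include imprimitive $L$-functions, and we do not know how to obtain the full conclusions there from squarefree values or minimal equations alone. We also have no such result for the moments of $\zeta(s)$, or of real characters ordered by conductor. The method needs a family whose root numbers, or whose Fourier transforms, produce the coefficients of a reciprocal $L$-function.

\begin{thebibliography}{99}
\bibitem{1} F. Beukers, H. Cohen and A. Mellit, Finite hypergeometric functions, Pure Appl. Math. Q. 11 (2015).
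\bibitem{2} S. Bettin and S. M. Gonek, The $\theta=\infty$ conjecture implies the Riemann hypothesis, Mathematika 63 (2017).
\bibitem{3} C. Breuil, B. Conrad, F. Diamond and R. Taylor, On the modularity of elliptic curves over $\Q$: wild 3-adic exercises, J. Amer. Math. Soc. 14 (2001).
\bibitem{4} F. Brumley, Second order average estimates on local data of cusp forms, Arch. Math. 87 (2006).
\bibitem{5} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, Integral moments of $L$-functions, Proc. London Math. Soc. 91 (2005).
\bibitem{6} J. B. Conrey, D. W. Farmer and M. R. Zirnbauer, Autocorrelation of ratios of $L$-functions, Commun. Number Theory Phys. 2 (2008).
\bibitem{7} J. B. Conrey and N. C. Snaith, Applications of the $L$-functions ratios conjectures, Proc. London Math. Soc. 94 (2007).
\bibitem{8} A. Diaconu and I. Whitehead, On the third moment of $L(\frac12,\chi_d)$ II: the number field case, J. Eur. Math. Soc. 23 (2021).
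\bibitem{9} D. W. Farmer, Long mollifiers of the Riemann zeta-function, Mathematika 40 (1993).
\bibitem{10} \'E. Fouvry, E. Kowalski and Ph. Michel, Toroidal families and averages of $L$-functions, I, Acta Arith. 214 (2024).
\bibitem{11} S. Gelbart and F. Shahidi, Boundedness of automorphic $L$-functions in vertical strips, J. Amer. Math. Soc. 14 (2001).
\bibitem{12} C. Hooley, On Waring's problem, Acta Math. 157 (1986).
\bibitem{13} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{14} H. Jacquet, I. I. Piatetski-Shapiro and J. A. Shalika, Rankin--Selberg convolutions, Amer. J. Math. 105 (1983).
\bibitem{15} J. P. Keating and N. C. Snaith, Random matrix theory and $\zeta(1/2+it)$, Comm. Math. Phys. 214 (2000).
\bibitem{16} C. Lennon, Gaussian hypergeometric evaluations of traces of Frobenius for elliptic curves, Proc. Amer. Math. Soc. 139 (2011).
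\bibitem{17} C. M{\oe}glin and J.-L. Waldspurger, Le spectre r\'esiduel de $GL(n)$, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).
\bibitem{18} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$, preprint (2026), github.com/openai/math.
\bibitem{19} V. Y. Wang, Sums of cubes and the Ratios Conjectures, arXiv:2108.03398.
\bibitem{20} T. Ye, The ratios conjecture for the Riemann zeta function, arXiv:2612.38276.
\bibitem{21} M. P. Young, On the nonvanishing of elliptic curve $L$-functions at the central point, arXiv:math/0412464.
\bibitem{22} M. P. Young, Moments of the critical values of families of elliptic curves, with applications, arXiv:0708.4042.
\bibitem{23} Criteria for the quasi-Riemann hypothesis for automorphic $L$-functions, arXiv:2612.41354.
\end{thebibliography}

\end{document}
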